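\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\ep{\varepsilon}
\newcommand\cL{\mathcal{L}}
\newcommand\step[2]{\medskip\noindent{\bf Step #1:} \underline{#2.}\ }

\begin{document}

\begin{center}
{\LARGE\bf Traveling waves in hybrid reaction-diffusion models with rare mutations:\\[3pt]
Convergence in the wake and selection of the invading phenotype\par}
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

{\renewcommand\thefootnote{}
\footnotetext{{\bf AMS subject classifications (2020).} Primary: 35C07; Secondary: 35K40, 35K57, 92D25.}
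\footnotetext{{\bf Keywords.} Non-cooperative KPP system, traveling wave, comparison principle, singular limit, propagating terrace.}}

\begin{abstract}
We study the traveling waves of the general two-component Lotka--Volterra system with mutations, which is cooperative at low densities and competitive at high densities. We first show that every wave converges to a constant equilibrium behind its front, for all values of the coefficients. We then let the mutation rate tend to zero and settle a conjecture of Girardin (2018) on the limit profiles. The front is carried by a single phenotype, which is determined by the wave speed and the diffusion and growth rates alone, except in the case of a tie. If this phenotype resists invasion, it occupies the whole wave. Otherwise it is replaced through a unique monotone second front. In the bistable case this disproves the conjectured selection rule. In the monostable case it proves the conjecture, except at the speed of a tie, where we give a counterexample. The main tool is a comparison principle on half-lines in which only the barrier has to lie in the competitive zone.
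\end{abstract}

\section{Introduction}

This paper is devoted to the traveling waves of the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
u_t&=d_1u_{xx}+(a_1-\alpha u-v)u+\mu_1v, && t>0,\ x\in\R,\\
v_t&=d_2v_{xx}+(a_2-u-\beta v)v+\mu_2u, && t>0,\ x\in\R.
\end{aligned}\right.
\end{equation}
The unknowns are the densities of two phenotypes of one species. The constants $d_i>0$ are diffusion rates, $a_i\in\R$ are net growth rates, $\mu_i>0$ are mutation rates, and $\alpha,\beta>0$ measure the competition within each phenotype. The two cross-competition coefficients have been set to $1$ by rescaling $u$ and $v$, so \eqref{sys} is the general two-component Lotka--Volterra mutation-competition-diffusion system. We want to know what a wave leaves behind it, in particular when mutations are rare.

The system describes the spread of a pathogen with a wild and a mutant strain \cite{GR,GM}, and the invasion of a species with a dispersing and a sedentary morph \cite{EC,MBC}. In both situations mutations are rare but cannot be neglected. For instance, the limit of the minimal speed as $\mu_i\to0$ can exceed the speed of each phenotype alone \cite{EC,MBC}.

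The leading edge is well understood. Spreading speeds and waves were studied in \cite{Wang,GR,G1,MBC}, and the behavior of the profiles ahead of the front in \cite{G2}. For periodic media we refer to \cite{GM,GN}. Less is known about the wake. Convergence to an equilibrium has been proved under structural conditions that make the positive equilibrium unique \cite{GR,G2,GG,GM}, and it can fail with three components \cite{G3}. System \eqref{sys} may have several stable equilibria. To our knowledge it was then not known whether the waves converge, nor which equilibrium they select.

Girardin \cite[Conjecture 1.4]{G2} proposed an answer for vanishing mutations. When the competition is bistable, the wave should converge to a scalar wave of the phenotype that wins the bistable competition. When it is monostable, the wave should converge to one monotone front or split into two. He partially confirmed the second statement and left the first open, expecting it to be very difficult.

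The obstacle is that \eqref{sys} has no comparison principle. Griette and Matano \cite[Lemma 3.2]{GM} observed that a solution can nevertheless be compared with a barrier that stays in the zone where the system is cooperative, wherever the solution itself may go. We take this idea as our starting point. The cooperative zone shrinks to a point as $\mu_i\to0$, so we apply the idea to the opposite zone, where the system is competitive and which fills the whole quadrant in the limit. We combine it with a weighted $L^1$ estimate, which is available because the waves travel fast. The outcome is that a wave and a barrier that are ordered at \emph{one point} are ordered everywhere behind that point.

With this tool we prove that every wave of \eqref{sys} converges to an equilibrium in its wake. Next we determine the limit of the waves as mutations vanish. It is governed by a rule that does not involve the competition coefficients. Finally we study the exceptional speed at which this rule gives a tie, and deduce which parts of the conjecture are true and which are false.

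The results are stated in section \ref{s:main}: convergence in the wake (Theorem \ref{thm:wake}), the selection rule (Theorem \ref{thm:select}), the exceptional speed (Theorem \ref{thm:tie}) and the answer to the conjecture (Corollary \ref{cor:conj}). Section \ref{s:proof} contains the proofs. The comparison principle is established in section \ref{ss:comp} and applied to the wake in section \ref{ss:wake}. Section \ref{ss:limit} treats the system without mutations, and sections \ref{ss:select} and \ref{ss:tie} treat the singular limit.

\section{Main results}\label{s:main}

We write
\[
D=\begin{pmatrix}d_1&0\\0&d_2\end{pmatrix},\qquad L=\begin{pmatrix}a_1&\mu_1\\ \mu_2&a_2\end{pmatrix},
\]
and denote by $k(\lambda)$ the Perron--Frobenius eigenvalue of $\lambda^2D+L$.

\begin{assumption}[KPP system]\label{as:1}
The constants $d_1,d_2,\alpha,\beta,\mu_1,\mu_2$ are positive and $k(0)>0$.
\end{assumption}

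The reaction terms of \eqref{sys} are
\begin{equation}\label{fg}
f(u,v)=(a_1-\alpha u)u+(\mu_1-u)v,\qquad g(u,v)=(a_2-\beta v)v+(\mu_2-v)u.
\end{equation}
Following \cite{GM}, we call $\{0\le u\le\mu_1,\ 0\le v\le\mu_2\}$ the \emph{cooperative zone}. We call $\{u\ge\mu_1,\ v\ge\mu_2\}$ the \emph{competitive zone}.

\subsection{Convergence in the wake}

\begin{defi}[Traveling wave]
A \emph{traveling wave} with speed $c\ge0$ is a bounded solution $P=(U,V)$, with positive components, of
\begin{equation}\label{TW}
d_1U''+cU'+f(U,V)=0,\qquad d_2V''+cV'+g(U,V)=0\qquad\text{on }\R,
\end{equation}
such that $P(+\infty)=(0,0)$ and at least one component has a positive lower limit at $-\infty$.
\end{defi}

We use the following results of Girardin, see \cite[Theorems 1.4, 1.5, 1.7]{G1} and \cite[Theorem 1.1]{G2}.

\begin{prop}[Known properties]\label{prop:known}
Let Assumption \ref{as:1} hold and let $c^*=\min_{\lambda>0}k(\lambda)/\lambda$.
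\begin{enumerate}
\item[\rm(i)] System \eqref{sys} has a positive constant equilibrium. A traveling wave with speed $c$ exists if and only if $c\ge c^*$. Both of its components have a positive lower limit at $-\infty$.
\item[\rm(ii)] The equation $k(\lambda)=c\lambda$ has one positive root if $c=c^*$ and two if $c>c^*$. Let $\lambda_c$ be the smallest. Every wave satisfies $P(\xi)\sim \xi^je^{-\lambda_c\xi}\,n$ as $\xi\to+\infty$, where $n$ is a positive eigenvector of $\lambda_c^2D+L$, with $j=1$ if $c=c^*$ and $j=0$ otherwise.
\end{enumerate}
\end{prop}

Our first result needs no smallness or uniqueness assumption.

\begin{thm}[Convergence in the wake]\label{thm:wake}
Let Assumption \ref{as:1} hold. Then every traveling wave converges as $\xi\to-\infty$ to a positive constant equilibrium of \eqref{sys}.
\end{thm}

The restriction to two components is necessary, since a three-component system can have waves with a periodic wake \cite{G3}.

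\subsection{Selection in the limit of rare mutations}

\begin{assumption}[Rare mutations]\label{as:2}
The positive constants $d_1,d_2,\alpha,\beta,r_1,r_2$ are fixed and
\[
L=\mathrm{diag}(r_1,r_2)+\eta M,
\]
where $M=(m_{ij})$ is a fixed real matrix with $m_{12},m_{21}>0$ and $\eta>0$ is small. Setting $K_1=r_1/\alpha$ and $K_2=r_2/\beta$, we assume that $(K_1,K_2)\ne(r_2,r_1)$.
\end{assumption}

This contains the setting of \cite[Conjecture 1.4]{G2}. For $\eta=0$ we write $f_0,g_0$ for $f,g$, and \eqref{TW} becomes
\begin{equation}\label{LV}
d_1U''+cU'+(r_1-\alpha U-V)U=0,\qquad d_2V''+cV'+(r_2-U-\beta V)V=0 .
\end{equation}
Its nonnegative equilibria are $(0,0)$, $E_1=(K_1,0)$, $E_2=(0,K_2)$, and a positive state $E_*$, which exists exactly when $(r_2-K_1)(r_1-K_2)>0$. Stability always refers to the kinetic system. Thus:
\begin{itemize}
\item $E_1$ is \emph{stable} if $K_1>r_2$, or if $K_1=r_2$ and $K_2<r_1$; otherwise it is \emph{unstable};
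\item the symmetric statement holds for $E_2$;
\item $E_*$ is stable if $K_1<r_2$ and $K_2<r_1$.
\end{itemize}
The system is \emph{bistable} if $K_1>r_2$ and $K_2>r_1$. In all other cases it is \emph{monostable}, and its unique stable state is denoted by $E_s$.

As $\eta\to0$, $k(\lambda)$ tends uniformly to $\max_i(d_i\lambda^2+r_i)$, and the minimal speed tends to
\[
c_0^*=\min_{\lambda>0}\ \max_{i=1,2}\Big(d_i\lambda+\frac{r_i}{\lambda}\Big).
\]

\begin{defi}[Leader, exceptional speed]
For $c\ge c_0^*$ let
\[
\lambda_i(c)=\frac{c-\sqrt{c^2-4d_ir_i}}{2d_i}
\]
be the smaller root of $d_i\lambda^2-c\lambda+r_i$. The speed $c$ is \emph{exceptional} if $\lambda_1(c)=\lambda_2(c)$. Otherwise the phenotype with the larger $\lambda_i(c)$ is the \emph{leader} at speed $c$.
\end{defi}

At an exceptional speed the common root satisfies $(d_2-d_1)\lambda^2=r_1-r_2$. So there is at most one such speed, unless $(d_1,r_1)=(d_2,r_2)$.

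From now on $(P_\eta,c_\eta)$, with $P_\eta=(U_\eta,V_\eta)$, is an arbitrary family of traveling waves such that $c_\eta\to c_0$ as $\eta\to0$. Necessarily $c_0\ge c_0^*$. We denote by $W$ the decreasing scalar wave \cite{KPP}, which is unique up to translation:
\[
d_1W''+c_0W'+(r_1-\alpha W)W=0,\qquad W(-\infty)=K_1,\quad W(+\infty)=0.
\]

\begin{thm}[Selection rule]\label{thm:select}
Let Assumption \ref{as:2} hold and let phenotype $1$ be the leader at speed $c_0$. After suitable translations of the $P_\eta$, the following hold as $\eta\to0$.
\begin{enumerate}
\item[\rm(i)] If $E_1$ is stable, then $P_\eta\to(W,0)$ uniformly on $\R$.
\item[\rm(ii)] If $E_1$ is unstable, then \eqref{LV} with $c=c_0$ has a nonnegative solution $Q$ with $Q(-\infty)=E_s$ and $Q(+\infty)=E_1$, unique up to translation. Its components are strictly monotone. There are $\zeta_\eta\to-\infty$ such that
\begin{equation}\label{terrace}
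\sup_{\xi\in\R}\big|P_\eta(\xi)-(W(\xi),0)-Q(\xi-\zeta_\eta)+E_1\big|\to0 .
\end{equation}
\item[\rm(iii)] If $K_1<r_2$, the distance between the two fronts satisfies
\[
|\zeta_\eta|\sim\frac1\Lambda\ln\frac1\eta,\qquad \Lambda=\frac{c_0-\sqrt{c_0^2-4d_2(r_2-K_1)}}{2d_2}.
\]
\end{enumerate}
The symmetric statements hold when phenotype $2$ is the leader.
\end{thm}

By the equations, the first two derivatives converge as well.

\begin{rem}[Anomalous speed]
Suppose that $c_0^*>\max_i2\sqrt{d_ir_i}$. The minimum defining $c_0^*$ is then attained at a point $\lambda$ where the two functions cross with slopes of opposite signs, say $d_1\lambda^2<r_1$ and $d_2\lambda^2>r_2$. Hence $\lambda_1(c_0^*)=\lambda>\lambda_2(c_0^*)$, and $d_1\lambda^2+r_1=d_2\lambda^2+r_2$ gives $d_1<d_2$. So the leader of the minimal wave is the \emph{slower} diffuser. This is consistent with a bistable simulation in \cite{G2}, where only the slow phenotype settles.
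\end{rem}

\subsection{The exceptional speed and Girardin's conjecture}

At an exceptional speed the two phenotypes can share the front.

\begin{thm}[Exceptional speed]\label{thm:tie}
Let Assumption \ref{as:2} hold and let $\lambda_1(c_0)=\lambda_2(c_0)=:\lambda$.
\begin{enumerate}
\item[\rm(i)] Along a subsequence and after translations, $P_\eta$ converges, uniformly on every half-line $[\xi_0,+\infty)$, to a nonzero solution $H$ of \eqref{LV} with $H(+\infty)=(0,0)$. If one component of $H$ vanishes, then statements {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:select} hold along the subsequence, with the other phenotype as leader. If both are positive and the system is monostable, then $H(-\infty)=E_s$ and the convergence is uniform on $\R$.
\item[\rm(ii)] Assume that $c_0>c_0^*$ and that $\theta_\eta:=\lim_{\xi\to+\infty}V_\eta/U_\eta$ tends to some $\theta\in(0,\infty)$. Then the whole family converges, in the same sense, to the unique bounded positive solution of \eqref{LV} such that
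\[
H(\xi)=e^{-\lambda\xi}(1,\theta)+O(e^{-\sigma\xi})\quad\text{as }\xi\to+\infty,\text{ for some }\sigma>\lambda .
\]
The hypothesis on $\theta_\eta$ holds when $c_\eta=c_0+\eta\lambda_M/\lambda$, where $\lambda_M$ is the Perron--Frobenius eigenvalue of $M$.
\end{enumerate}
\end{thm}

At an exceptional speed we do not identify $H$ when $c_0=c_0^*$, and in the bistable case we do not describe the profile behind a front with two positive components. Neither point is needed to decide the conjecture, which reads as follows in our notation.

\begin{itemize}
\item[(C1)] Suppose that the system is bistable and that the front connecting $E_1$ and $E_2$ has nonzero speed. Then translates of $P_\eta$ converge uniformly to a scalar wave of one phenotype, and the sign of that speed determines which one.
\item[(C2)] Suppose that the system is monostable. Then exactly one of the following holds.
(a) Translates of $P_\eta$ converge uniformly to a componentwise monotone wave from $(0,0)$ to $E_s$.
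(b) The profile splits into two fronts at diverging distance, namely a scalar wave from $(0,0)$ to an unstable $E_i$ and a componentwise monotone wave from $E_i$ to $E_s$.
\end{itemize}

\begin{cor}[Answer to the conjecture]\label{cor:conj}
\
\begin{enumerate}
\item[\rm(i)] If $c_0$ is not exceptional, then {\rm(C2)} is true. The convergence in {\rm(C1)} is also true, but the selected phenotype is the leader.
\item[\rm(ii)] The selection rule in {\rm(C1)} is false, even for equal diffusion rates and waves of minimal speed.
\item[\rm(iii)] If $c_0>c_0^*$ is exceptional and $E_s\in\{E_1,E_2\}$, then {\rm(C2)} is false.
\end{enumerate}
\end{cor}

For example, let $(d_1,r_1,d_2,r_2)=(1,5,2,4)$. Then $c_0^*=4\sqrt2$ and the exceptional speed is $6$. The leader is phenotype $2$ for $c_0<6$ and phenotype $1$ for $c_0>6$. Hence, for any bistable choice of $\alpha,\beta$, slow and fast waves select different equilibria. For $\alpha=\beta=1$ we have $E_s=E_1$, and (C2) fails at $c_0=6$.

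The corollary concerns traveling waves. In the Cauchy problem the winner of a bistable competition may still invade later at a lower speed, as it does without mutations \cite{Car}.

\section{Proof of the results}\label{s:proof}

We set $\cL_iw=d_iw''+cw'$. Bounded solutions of \eqref{TW} have bounded derivatives, and bounded families of solutions are precompact in $C^2_{loc}$. We use two consequences without comment. A supremum or infimum may be assumed to be attained, after passing to a limit of translates. If a solution has a limit at $\pm\infty$, this limit is an equilibrium and the derivative tends to zero.

\subsection{Comparison with a barrier in the competitive zone}\label{ss:comp}

In this section we allow $\mu_1,\mu_2\ge0$, and we assume that
\begin{equation}\label{nu}
d_i\nu^2-c\nu+a_i\le0\quad(i=1,2)\qquad\text{for some }\nu>0 .
\end{equation}
For a traveling wave this holds with $\nu=\lambda_c$, because $k(\lambda)$ exceeds both diagonal entries of $\lambda^2D+L$. For \eqref{LV} it is equivalent to $c\ge c_0^*$.

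We write $(u,v)\preceq(\tilde u,\tilde v)$ if $u\le\tilde u$ and $v\ge\tilde v$. A \emph{subsolution} is a nonnegative $C^2$ pair $P=(U,V)$, bounded together with $P'$, such that
\[
\cL_1U+f(P)\ge0\ge\cL_2V+g(P).
\]
A \emph{supersolution} satisfies the reverse inequalities.

The next lemma is our counterpart of \cite[Lemma 3.2]{GM}. Its proof also uses the cancellation of the product $uv$ between the two equations, which is familiar from segregation problems \cite{DHMP}.

\begin{lem}[One-sided comparison]\label{lem:comp}
Let $P$ be a subsolution and $\tilde P$ a supersolution on $\R$.
\begin{enumerate}
\item[\rm(i)] Assume that at least one of them lies in the competitive zone on $(-\infty,\xi_0]$. If $P(\xi_0)\preceq\tilde P(\xi_0)$, then $P\preceq\tilde P$ on $(-\infty,\xi_0]$.
\item[\rm(ii)] If $\mu_1=\mu_2=0$, both are solutions, and $P-\tilde P=O(e^{-\sigma\xi})$ at $+\infty$ for some $\sigma>\nu$, then $P\equiv\tilde P$.
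\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi=U-\tilde U$ and $\psi=\tilde V-V$. By \eqref{fg},
\begin{equation}\label{diffineq}
\cL_1\phi+a_1\phi+X\ge\alpha(U+\tilde U)\phi,\qquad \cL_2\psi+a_2\psi+Y\ge\beta(V+\tilde V)\psi,
\end{equation}
where
\[
X=(\mu_1-U)V-(\mu_1-\tilde U)\tilde V,\qquad Y=(\mu_2-\tilde V)\tilde U-(\mu_2-V)U.
\]
We claim that
\begin{equation}\label{XY}
X\,\mathbf 1_{\{\phi>0\}}+Y\,\mathbf 1_{\{\psi>0\}}\le0\qquad\text{on }(-\infty,\xi_0].
\end{equation}
There are three cases to check.
\begin{itemize}
\item If $\phi>0$ and $\psi>0$, then $X+Y=-\mu_1\psi-\mu_2\phi\le0$.
\item If $\phi>0\ge\psi$, then $U=\max(U,\tilde U)\ge\mu_1$, so $X=(U-\mu_1)\psi-\tilde V\phi\le0$.
\item If $\psi>0\ge\phi$, then $\tilde V=\max(V,\tilde V)\ge\mu_2$, so $Y=(\tilde V-\mu_2)\phi-U\psi\le0$.
\end{itemize}

Next, by \eqref{nu}, wherever $\phi\ge0$ we have
\begin{equation}\label{weight}
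e^{\nu\xi}(\cL_1\phi+a_1\phi)\le\Big(e^{\nu\xi}\big(d_1\phi'+(c-d_1\nu)\phi\big)\Big)' .
\end{equation}
Integrate this over a connected component of $\{\phi>0\}\cap(-\infty,\xi_0)$. An endpoint at $-\infty$ contributes nothing. An endpoint where $\phi=0$ gives a nonpositive contribution, because $\phi'\ge0$ at a left endpoint and $\phi'\le0$ at a right endpoint. We do the same for $\psi$ and sum over all components. Using \eqref{diffineq}, \eqref{XY}, $U+\tilde U\ge\phi$ and $V+\tilde V\ge\psi$, we get
\[
\int_{-\infty}^{\xi_0}e^{\nu\xi}\big(\alpha\phi_+^2+\beta\psi_+^2\big)\,d\xi\le
Ce^{\nu\xi_0}\Big[(|\phi|+|\phi'|)\mathbf 1_{\{\phi>0\}}+(|\psi|+|\psi'|)\mathbf 1_{\{\psi>0\}}\Big](\xi_0),
\]
where $C$ depends only on $d_i,c,\nu$. In case (i) the right-hand side vanishes.

In case (ii) the pair $(\phi,\psi)$ solves a linear system with bounded coefficients, so $\phi'$ and $\psi'$ are also $O(e^{-\sigma\xi})$. Letting $\xi_0\to+\infty$ gives $P\preceq\tilde P$, and the reverse inequality follows by symmetry.
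\end{proof}

Lemma \ref{lem:comp} makes \eqref{TW} behave like a planar competitive system when $\xi$ decreases. We can therefore adapt the classical proof that orbits of such systems are eventually monotone \cite{dMS}.

\begin{lem}[Monotone tails]\label{lem:tails}
Let $P$ be a bounded nonnegative solution of \eqref{TW} that lies in the competitive zone on $(-\infty,\xi_0]$. Then $U$ and $V$ are monotone near $-\infty$. If $\mu_1=\mu_2=0$, they are also monotone near $+\infty$.
\end{lem}

\begin{proof}
Suppose that $U'(\xi_1)U'(\xi_2)<0$ for some $\xi_1<\xi_2\le\xi_0$. For small $h>0$ the function $U(\cdot+h)-U$ vanishes somewhere in $(\xi_1,\xi_2)$. At that point $P(\cdot+h)$ and $P$ are comparable for $\preceq$, whatever their second components are. By Lemma \ref{lem:comp} they are ordered on $(-\infty,\xi_1]$. Let $h\to0$ along a sequence for which the direction of this order is fixed. We find that $U$ is monotone on $(-\infty,\xi_1]$. If there is no such pair $\xi_1,\xi_2$, then $U$ is monotone on $(-\infty,\xi_0]$.

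If $\mu_1=\mu_2=0$, then $\xi_0$ is arbitrary. If $U$ were not monotone near $+\infty$, we could take $\xi_1$ arbitrarily large, and $U$ would be monotone on $\R$, a contradiction. The proof for $V$ is the same.
\end{proof}

\subsection{Proof of convergence in the wake}\label{ss:wake}

\begin{lem}[A priori bounds]\label{lem:box}
Let $\mu_1,\mu_2\ge0$ and let $P$ be a bounded nonnegative solution of \eqref{TW}. Then $U\le\max(\mu_1,a_1/\alpha)$. If $\inf U>0$, then $U\ge\min(\mu_1,a_1/\alpha)$, and moreover $\inf U>\mu_1$ when $a_1/\alpha>\mu_1$. The symmetric statements hold for $V$.
\end{lem}

\begin{proof}
We have $f\ge0$ at a maximum of $U$ and $f\le0$ at a minimum. By \eqref{fg}, $f<0$ if $u>\max(\mu_1,a_1/\alpha)$. Likewise $f>0$ if $0<u\le\mu_1$ and $u<a_1/\alpha$.
\end{proof}

The division into cases below, and the arguments of Steps 2 and 3, go back to \cite{CCY} and \cite[Section 3.3]{GM}. The new case is Step 1, which covers the bistable systems with rare mutations.

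\begin{proof}[Proof of Theorem \ref{thm:wake}]
By Proposition \ref{prop:known}, every limit of translates $P(\cdot+\xi_n)$ with $\xi_n\to-\infty$ is a bounded solution whose components have positive infima. Lemma \ref{lem:box} applies to these limits. It also applies to a positive equilibrium $(u^*,v^*)$, which we fix.

\step1{The competitive case: $a_1/\alpha>\mu_1$ and $a_2/\beta>\mu_2$}
By Lemma \ref{lem:box}, the lower limits of $U$ and $V$ at $-\infty$ exceed $\mu_1$ and $\mu_2$. So $P$ lies in the competitive zone near $-\infty$, and it converges by Lemma \ref{lem:tails}.

\step2{The cooperative case: $a_1/\alpha<\mu_1$ and $a_2/\beta<\mu_2$}
Let $P^1,P^2$ be two bounded solutions whose components have positive infima. They lie in the cooperative zone. Let
\[
\theta=\inf\min(U^1/U^2,V^1/V^2)>0,
\]
and suppose that $\theta<1$. We may assume that the infimum is attained, say $U^1(0)=\theta U^2(0)$. The equations then give $f(P^1)\le\theta f(P^2)$ at $0$. On the other hand the barrier $\theta P^2$ lies in the cooperative zone, so at $0$
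\[
f(P^1)\ge f(\theta P^2)>\theta f(P^2).
\]
This contradiction shows that $\theta\ge1$, and by symmetry $P^1=P^2$. Hence every limit of translates at $-\infty$ equals $(u^*,v^*)$.

\step3{The mixed case: $(a_1/\alpha-\mu_1)(a_2/\beta-\mu_2)\le0$}
Let $b_1=1-\mu_1/u^*$ and $b_2=1-\mu_2/v^*$. By Lemma \ref{lem:box}, $b_1b_2\le0$. Hence there is $\kappa>0$ with $(b_1+\kappa b_2)^2<4\kappa\alpha\beta$. Put $x=U-u^*$ and $y=V-v^*$. Since $(u^*,v^*)$ is an equilibrium,
\[
\frac{f(P)}U=-\Big(\alpha+\frac{\mu_1V}{u^*U}\Big)x-b_1y,\qquad
\frac{g(P)}V=-\Big(\beta+\frac{\mu_2U}{v^*V}\Big)y-b_2x.
\]
The function
\[
\mathcal E=d_1\frac{xU'}U+c\,(U-u^*\ln U)+\kappa\Big[d_2\frac{yV'}V+c\,(V-v^*\ln V)\Big]
\]
is bounded on $(-\infty,0]$ and satisfies, for some $\ep>0$,
\[
\mathcal E'\ge-x\frac{f(P)}U-\kappa y\frac{g(P)}V\ge\alpha x^2+(b_1+\kappa b_2)xy+\kappa\beta y^2\ge\ep(x^2+y^2).
\]
Thus $x,y\in L^2(-\infty,0)$. Their derivatives are bounded, so they tend to $0$ at $-\infty$.
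\end{proof}

\subsection{Analysis of the system without mutations}\label{ss:limit}

In this section $c\ge c_0^*$, and a solution means a bounded nonnegative solution of \eqref{LV} on $\R$. Each component is either positive or identically zero. By Lemmas \ref{lem:tails} and \ref{lem:box}, every solution satisfies $U\le K_1$, $V\le K_2$, and converges to equilibria at $\pm\infty$.

Our barriers near $E_1$ are the constants $B=(B_1,B_2)=(K_1-s,\tau s)$, with $\tau>0$ fixed and $s>0$ small. They satisfy
\begin{equation}\label{barrier}
f_0(B)=(\alpha-\tau)sB_1,\qquad g_0(B)=\big(r_2-K_1+(1-\beta\tau)s\big)B_2 .
\end{equation}
When $K_1=r_2$, the state $E_1$ is stable if $\alpha\beta>1$ and unstable if $\alpha\beta<1$. Hence we can always choose $\tau$ so that, for all small $s$,
\begin{equation}\label{signs}
f_0(B)>0>g_0(B)\ \text{ if $E_1$ is stable},\qquad f_0(B)<0<g_0(B)\ \text{ if $E_1$ is unstable}.
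\end{equation}
Indeed, take $\tau<\alpha$ in the first case and $\tau>\alpha$ in the second, with $\tau$ between $\alpha$ and $1/\beta$ when $K_1=r_2$.

\begin{lem}[Limits at $-\infty$]\label{lem:back}
Let $H=(U,V)$ be a nonzero solution. Then $H(-\infty)\ne(0,0)$. If both components are positive and the system is monostable, then $H(-\infty)=E_s$.
\end{lem}

\begin{proof}
Say $U>0$. If $H(-\infty)=(0,0)$, then $\cL_1U<0$ near $-\infty$. Integrating from $-\infty$ gives $d_1U'+cU<0$ there, so $U'<0$. This contradicts $U>0=U(-\infty)$.

For the second claim it is enough to exclude that $H(-\infty)$ is an unstable $E_i$, say $E_1$. We have $U(0)<K_1$, since otherwise $0$ would be a maximum point of $U$ with $f_0<0$. So $H(0)\preceq B$ for small $s$. By \eqref{signs}, $B$ is a supersolution, and Lemma \ref{lem:comp} gives $V\ge\tau s$ on $(-\infty,0]$.
\end{proof}

Results like the next one are known when the equilibria are hyperbolic, see \cite{K97,GL}. We give a short proof that includes the borderline cases.

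\begin{lem}[The second front]\label{lem:Q}
Let $E_1$ be unstable. Up to translation, there is at most one solution $Q\not\equiv E_1$ with $Q(+\infty)=E_1$. Its components are strictly monotone and $Q(-\infty)=E_s$.
\end{lem}

\begin{proof}
Let $Q=(U,V)$ be such a solution. By Lemma \ref{lem:tails} and the bounds $U\le K_1$, $V\ge0$, we have $Q(\xi_0)\preceq Q(\xi_0+h)$ for all large $\xi_0$ and all $h>0$. By Lemma \ref{lem:comp}, $U$ is nondecreasing and $V$ is nonincreasing on $\R$. Hence $Q(-\infty)\ne E_1$, and also $Q(-\infty)\ne(0,0)$ by Lemma \ref{lem:back}. It follows that $V>0$, and Lemma \ref{lem:back} gives $Q(-\infty)=E_s$. The components are analytic and nonconstant, so they are strictly monotone.

Let $\tilde Q$ be another such solution, translated so that $\tilde V(0)=V(0)$. The differences $\phi=U-\tilde U$ and $\psi=\tilde V-V$ satisfy
\begin{equation}\label{lin}
\begin{aligned}
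\cL_1\phi+\big(r_1-\alpha(U+\tilde U)-V\big)\phi+\tilde U\psi&=0,\\
\cL_2\psi+\big(r_2-\beta(V+\tilde V)-\tilde U\big)\psi+V\phi&=0 .
\end{aligned}
\end{equation}
Suppose first that $\phi\psi\ge0$ at some $\xi_1>0$. After exchanging $Q$ and $\tilde Q$ if necessary, Lemma \ref{lem:comp} gives $\phi,\psi\le0$ on $(-\infty,\xi_1]$. Since $\psi(0)=0$, the strong maximum principle for the second equation gives $\psi\equiv0$ there, and then $\phi\equiv0$. Thus $Q\equiv\tilde Q$.

Otherwise we may assume that $\phi>0>\psi$ on $(0,\infty)$. For large $\xi$ the first equation of \eqref{lin} gives $\cL_1\phi\ge\ep(\phi+|\psi|)$ with some $\ep>0$. Integrating up to $+\infty$, we get
\[
-d_1\phi'(\xi)-c\phi(\xi)\ge\ep\int_\xi^\infty(\phi+|\psi|).
\]
Hence $\phi=O(e^{-c\xi/d_1})$. A further integration over $(\xi,\xi+1)$ yields
\[
\ep\int_{\xi+1}^\infty(\phi+|\psi|)\le d_1\phi(\xi).
\]
By interior estimates for \eqref{lin}, we also have $\psi=O(e^{-c\xi/d_1})$. Now \eqref{nu} and $r_1>0$ imply $c/d_1>\nu$. So Lemma \ref{lem:comp} (ii) gives $Q\equiv\tilde Q$, which rules out this case.
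\end{proof}

\subsection{Proof of the selection rule}\label{ss:select}

From now on Assumption \ref{as:2} holds and $\eta$ is small. We write $\lambda_i=\lambda_i(c_0)$, and $\lambda_\eta$ for the exponent of $P_\eta$ in Proposition \ref{prop:known} (ii). Constants denoted by $C$ do not depend on $\eta$. The $P_\eta$ are uniformly bounded by Lemma \ref{lem:box}.

Since \eqref{nu} holds with $\nu=\lambda_\eta$, the numbers $\lambda_\eta$ stay in a compact subset of $(0,\infty)$. Each of their limit points $\nu$ satisfies
\begin{equation}\label{nu0}
d_i\nu^2-c_0\nu+r_i\le0\quad(i=1,2),\qquad\text{hence}\quad\nu\ge\max(\lambda_1,\lambda_2).
\end{equation}

The following lemma uses the one-sidedness of Lemma \ref{lem:comp}. We need no information on the zone in which $P_\eta$ lies.

\begin{lem}[Trapping near a stable state]\label{lem:trap}
Let $E\in\{E_1,E_2,E_*\}$ be stable and let $\ep>0$. There is $\rho>0$ such that, for small $\eta$ and any $\xi_0$,
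\[
|P_\eta(\xi_0)-E|\le\rho\quad\Longrightarrow\quad|P_\eta-E|\le\ep\ \text{ on }(-\infty,\xi_0].
\]
\end{lem}

\begin{proof}
Let $E=E_1$, and fix $B$ as in \eqref{signs} with $s$ small. For small $\eta$, the constant $B$ is a subsolution of \eqref{TW} and lies in the competitive zone. If $\rho<\min(s,\tau s)$, then $B\preceq P_\eta(\xi_0)$. By Lemma \ref{lem:comp}, $U_\eta\ge K_1-s$ and $V_\eta\le\tau s$ on $(-\infty,\xi_0]$. Moreover $U_\eta\le K_1+C\eta$ by Lemma \ref{lem:box}. The case $E=E_2$ is symmetric.

If $E_*$ is stable, then $\alpha\beta>1$. Take $\tau\in(1/\beta,\alpha)$ and $B^\pm=E_*\pm s(1,-\tau)$. Then $\pm f_0(B^\pm)<0<\pm g_0(B^\pm)$. For small $\eta$, $B^-$ is a subsolution, $B^+$ is a supersolution, and both lie in the competitive zone. We conclude in the same way.
\end{proof}

\begin{lem}[Location of the equilibria]\label{lem:eq}
There is $\rho_0>0$ such that, for small $\eta$, no positive equilibrium of \eqref{sys} lies within distance $\rho_0$ of $(0,0)$ or of an unstable $E_i$.
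\end{lem}

\begin{proof}
Near $(0,0)$ we have $f\ge(a_1-\alpha u-v)u>0$. Near $E_1$, the equation $f=0$ gives $u\le K_1-v/\alpha+C\eta$, so
\[
\frac gv\ge r_2-K_1+\Big(\frac1\alpha-\beta\Big)v+\eta\Big(m_{21}\frac uv-C\Big).
\]
If $E_1$ is unstable, then either $r_2>K_1$, or $r_2=K_1$ and $1/\alpha>\beta$. In both cases the right-hand side is positive for small $v$.
\end{proof}

We shall use the Riccati equation. If $w>0$ and $\cL_iw+pw=0$, then $q=-w'/w$ satisfies
\begin{equation}\label{ric}
d_iq'=d_iq^2-cq+p .
\end{equation}
Suppose that, on some interval, the right-hand side is at least $\ep(1+q^2)$ whenever $q\le\sigma$. By considering $\arctan q$, we see that $q\ge\sigma$ at all points of the interval whose distance from its left end is at least $\pi d_i/\ep$.

\begin{lem}[The first front]\label{lem:edge}
The $P_\eta$ can be translated so that the following hold.
\begin{enumerate}
\item[\rm(i)] Every sequence $\eta\to0$ has a subsequence along which $P_\eta$ converges, uniformly on right half-lines, to a nonzero solution $H$ of \eqref{LV} with $H(+\infty)=(0,0)$.
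\item[\rm(ii)] If $\lambda_1>\lambda_2$, there is $\sigma\in(\lambda_2,\lambda_1)$ such that $V_\eta\le C\eta e^{-\sigma\xi}$ on $\R$. Moreover $P_\eta\to(W,0)$ uniformly on right half-lines.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\sigma_i\in(0,\lambda_i)$ for $i=1,2$, with $\sigma_1>\lambda_2$ in case (ii). Choose $\ep>0$ and $\delta\in(0,\min(\rho_0,K_1,K_2))$ such that, for small $\eta$,
\[
d_iq^2-c_\eta q+a_i-(1+\alpha+\beta)\delta\ge\ep(1+q^2)\qquad\text{for all }q\le\sigma_i .
\]
By Theorem \ref{thm:wake} and Lemma \ref{lem:eq}, $U_\eta+V_\eta>\delta$ near $-\infty$. We translate $P_\eta$ so that $0$ is the largest point where $U_\eta+V_\eta=\delta$.

On $[0,\infty)$ we have $f/U_\eta\ge a_1-(1+\alpha)\delta$ and $g/V_\eta\ge a_2-(1+\beta)\delta$. By \eqref{ric}, there is $T$ independent of $\eta$ such that $-U_\eta'/U_\eta\ge\sigma_1$ and $-V_\eta'/V_\eta\ge\sigma_2$ on $[T,\infty)$. Since $P_\eta$ is uniformly bounded,
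\begin{equation}\label{decay}
U_\eta\le Ce^{-\sigma_1\xi},\qquad V_\eta\le Ce^{-\sigma_2\xi}\qquad\text{on }\R .
\end{equation}
This proves (i).

In case (ii) put $\sigma=\sigma_1$. Any limit point $\nu$ in \eqref{nu0} satisfies $\lambda_2<\sigma<\nu$, so by strict convexity
\begin{equation}\label{gap}
d_2\sigma^2-c_0\sigma+r_2<0 .
\end{equation}
Also $\lambda_\eta>\sigma$ for small $\eta$. Thus $z=e^{\sigma\xi}V_\eta$ tends to $0$ at $\pm\infty$ and attains its maximum. At a maximum point, the inequality $\cL_2V_\eta+a_2V_\eta+\mu_2U_\eta\ge0$ gives
\[
0\le(d_2\sigma^2-c_\eta\sigma+a_2)z+\eta m_{21}e^{\sigma\xi}U_\eta .
\]
By \eqref{decay} and \eqref{gap}, $z\le C\eta$. Hence every limit $H$ has the form $(U,0)$ with $U(0)=\delta$ and $U(+\infty)=0$. By Lemma \ref{lem:back}, $U(-\infty)=K_1$. So $U$ is the translate of $W$ that takes the value $\delta$ at $0$, and the whole family converges.
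\end{proof}

\begin{lem}[Behind a scalar front]\label{lem:behind}
Suppose that $P_\eta\to(W,0)$ uniformly on right half-lines, for the whole family or along a sequence. Then statements {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:select} hold for that family or sequence.
\end{lem}

\begin{proof}
If $E_1$ is stable, apply Lemma \ref{lem:trap} at a fixed point $\xi_0$ where $W$ is close to $K_1$.

Let $E_1$ be unstable. Fix $\rho\le\rho_0$ such that $E_1$ is the only equilibrium of \eqref{LV} in the closed ball of center $E_1$ and radius $\rho$. Fix $R_0$ with $K_1-W(-R_0)<\rho/2$, and define
\[
\zeta_\eta=\sup\{\xi<-R_0:\ |P_\eta(\xi)-E_1|\ge\rho\}.
\]
This set is nonempty by Theorem \ref{thm:wake} and Lemma \ref{lem:eq}. The convergence to $(W,0)$ implies $\zeta_\eta\to-\infty$.

Any limit $Q$ of $P_\eta(\cdot+\zeta_\eta)$ satisfies $|Q-E_1|\le\rho$ on $[0,\infty)$, with equality at $0$. Since $Q(+\infty)$ is an equilibrium, it equals $E_1$. So $Q$ is the front of Lemma \ref{lem:Q}, whose existence is thereby proved. As $|Q-E_1|$ is strictly decreasing, the condition $|Q(0)-E_1|=\rho$ fixes the translate. Therefore $P_\eta(\cdot+\zeta_\eta)\to Q$ locally uniformly.

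To prove \eqref{terrace}, it is enough to evaluate the difference along an arbitrary sequence of points $\xi_\eta$. After extraction, one of the following cases occurs.
\begin{itemize}
\item $\xi_\eta$ is bounded below, or $\xi_\eta-\zeta_\eta$ is bounded. The difference tends to $0$ by the convergences already proved.
\item $\xi_\eta-\zeta_\eta\to-\infty$. Then $P_\eta(\xi_\eta)\to E_s$, by Lemma \ref{lem:trap} applied at $\zeta_\eta-R$ with $R$ large.
\item $\xi_\eta\to-\infty$ and $\xi_\eta-\zeta_\eta\to+\infty$. Any limit of $P_\eta(\cdot+\xi_\eta)$ stays within distance $\rho$ of $E_1$ on all of $\R$. By Lemma \ref{lem:Q} it is identically $E_1$.
\end{itemize}
In each case the difference tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:select}]
Statements (i) and (ii) follow from Lemmas \ref{lem:edge} and \ref{lem:behind}. We prove (iii).

Put $r_*=r_2-K_1>0$ and $\Pi(q)=d_2q^2-c_0q+r_*$, whose smaller root is $\Lambda$. With $\sigma$ as in Lemma \ref{lem:edge} (ii), we have $\Pi(\sigma)<0$ by \eqref{gap}. Fix $0<\Lambda^-<\Lambda<\Lambda^+<\sigma$. Choose $\ep>0$ such that
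\[
\Pi(q)\ge3\ep(1+q^2)\ \text{ for }q\le\Lambda^-,\qquad\Pi(q)\le-3\ep\ \text{ for }q\in[\Lambda^+,\sigma].
\]
By \eqref{terrace} there is $R$ such that, for small $\eta$,
\[
|a_2-U_\eta-\beta V_\eta-r_*|\le\ep\qquad\text{on }J=[\zeta_\eta+R,-R].
\]
We have $V_\eta(-R)\le C\eta$ by Lemma \ref{lem:edge}. On $[-R-1,-R+1]$ the function $U_\eta$ is bounded below, so $\cL_2V_\eta-CV_\eta\le-\eta/C$ there. The maximum principle gives $V_\eta(-R)\ge\eta/C$, with a larger $C$.

\step1{Upper bound}
On $J$ we have $g/V_\eta\ge r_*-\ep$. By \eqref{ric}, $-V_\eta'/V_\eta\ge\Lambda^-$ on $[\zeta_\eta+R+T,-R]$, for some $T$ independent of $\eta$. Since $V_\eta$ is bounded, $\eta e^{\Lambda^-|\zeta_\eta|}\le C$.

\step2{Lower bound}
Let $Z=V_\eta+A\eta$, where $A$ is a constant such that $Ar_*\ge m_{21}\sup U_\eta$ for all small $\eta$. Since $a_2\ge r_*$,
\[
\cL_2Z+a_2Z\ge0\ \text{ on }\R,\qquad\cL_2Z+(r_*+\ep)Z\ge0\ \text{ on }J.
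\]
The number $\nu=c_\eta/d_2-\sigma$ satisfies
\[
d_2\nu^2-c_\eta\nu+a_2=d_2\sigma^2-c_\eta\sigma+a_2<0,
\]
and so it is positive. As in \eqref{weight}, the function $e^{\nu\xi}(Z'+\sigma Z)$ is nondecreasing. It vanishes at $-\infty$, hence $q=-Z'/Z\le\sigma$ on $\R$.

On $J$, equation \eqref{ric} gives $d_2q'\le-\ep$ whenever $q\in[\Lambda^+,\sigma]$. Therefore $q\le\Lambda^+$ on $[\zeta_\eta+R+T,-R]$, with $T=d_2\sigma/\ep$. It follows that
\[
V_\eta(\zeta_\eta+R+T)\le Z(-R)\,e^{\Lambda^+|\zeta_\eta|}\le C\eta e^{\Lambda^+|\zeta_\eta|}.
\]
The left-hand side converges to the second component of $Q(R+T)$, which is positive.

\medskip
Letting $\Lambda^\pm\to\Lambda$ in the two bounds proves (iii).
\end{proof}

\subsection{Analysis of the exceptional speed and proof of the corollary}\label{ss:tie}

\begin{proof}[Proof of Theorem \ref{thm:tie}]
(i) The limit $H$ is given by Lemma \ref{lem:edge} (i). If one component vanishes, the other is a scalar wave by Lemma \ref{lem:back}, and Lemma \ref{lem:behind} applies. If both are positive and the system is monostable, then $H(-\infty)=E_s$ by Lemma \ref{lem:back}, and the convergence is uniform by Lemma \ref{lem:trap}.

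(ii) Since $c_0>c_0^*$, every $\sigma\in(\lambda,2\lambda)$ close enough to $\lambda$ satisfies $d_i\sigma^2-c_0\sigma+r_i<0$ for $i=1,2$. For small $\eta$ we then have $k(\sigma)<c_\eta\sigma$. So $c_\eta>c^*$, and the two roots of $k(\mu)=c_\eta\mu$ lie on either side of $\sigma$. Together with \eqref{nu0}, this gives $\lambda_\eta\to\lambda$.

Fix one such $\sigma$. Let $N_\eta(\xi)=e^{-\lambda_\eta\xi}(1,\theta_\eta)$, which solves $DN''+c_\eta N'+LN=0$. Translate $P_\eta$ so that $P_\eta\sim N_\eta$ at $+\infty$. We claim that, componentwise,
\begin{equation}\label{sandwich}
N_\eta-Ce^{-\sigma\xi}\le P_\eta\le N_\eta\qquad\text{on }\R .
\end{equation}

The two ratios of the components of $P_\eta$ to those of $N_\eta$ tend to $0$ at $-\infty$ and to $1$ at $+\infty$. If the upper bound failed, the larger ratio would attain a maximum $z>1$, say in the first component. At that point
\[
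\cL_1U_\eta+a_1U_\eta+\mu_1V_\eta\le z\,\big(DN_\eta''+c_\eta N_\eta'+LN_\eta\big)_1=0 .
\]
But the left-hand side equals $(\alpha U_\eta+V_\eta)U_\eta>0$. This proves the upper bound. As $\sigma<2\lambda_\eta$, it implies $|P_\eta|^2\le Ce^{-\sigma\xi}$ on $\R$.

For the lower bound let $0<\ep<1$ and
\[
(y_1,y_2)=e^{\sigma\xi}\big((1-\ep)N_\eta-P_\eta\big).
\]
Both components tend to $0$ at $-\infty$ and are negative near $+\infty$. If $\max(y_1,y_2)$ is positive somewhere, it attains its maximum, say through $y_1$. At that point
\[
-C\le-e^{\sigma\xi}(\alpha U_\eta+V_\eta)U_\eta\le(d_1\sigma^2-c_\eta\sigma+a_1+\mu_1)\,y_1 .
\]
The last coefficient tends to a negative number. So $y_1,y_2\le C$ with $C$ independent of $\ep$, and letting $\ep\to0$ proves \eqref{sandwich}.

By \eqref{sandwich}, every limit of $P_\eta$ has the stated expansion, and in particular has two positive components. There is only one such solution, by Lemma \ref{lem:comp} (ii) with $\nu=\lambda$. Hence the whole family converges, uniformly on right half-lines. In the monostable case the convergence is uniform on $\R$, as in (i).

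Finally, $\lambda^2D+L=c_0\lambda I+\eta M$. For $c_\eta=c_0+\eta\lambda_M/\lambda$ we thus have $k(\lambda)=c_\eta\lambda$. Since $\lambda<\sigma$, this is the smaller root, so $\lambda_\eta=\lambda$. Therefore $(1,\theta_\eta)$ is a positive eigenvector of $M$, and $\theta_\eta$ does not depend on $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
(i) Let phenotype $1$ be the leader. In the bistable case $E_1$ is stable and Theorem \ref{thm:select} (i) applies. In the monostable case Theorem \ref{thm:select} gives alternative (a) if $E_s=E_1$, and alternative (b) otherwise. The two alternatives exclude each other, because a family that converges uniformly to one wave cannot have two nonconstant limits at diverging distance.

(ii) Let $d_1=d_2=r_2=1$ and fix $\alpha\ne\beta$ in $(0,1)$. The system is bistable for $r_1$ close to $1$. By Kan-on \cite{K95}, the speed of the front between $E_1$ and $E_2$ is unique, continuous in the growth and competition coefficients, and strictly monotone in each cross-competition coefficient.

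For $r_1=1$ and in the variables $\alpha u,\beta v$, these coefficients are $1/\beta$ and $1/\alpha$. By symmetry the speed vanishes when they are equal, so it is nonzero here. It therefore has a fixed sign for $r_1$ near $1$, and (C1) predicts the same phenotype for $r_1<1$ and for $r_1>1$.

However, at every speed $c_0\ge c_0^*$ the leader is phenotype $1$ if $r_1>1$ and phenotype $2$ if $r_1<1$. By Theorem \ref{thm:select} (i), the prediction is wrong for every family of waves on one side of $r_1=1$.

(iii) Take $c_\eta=c_0+\eta\lambda_M/\lambda$. Waves exist for small $\eta$, since $c_\eta>c^*$. By Theorem \ref{thm:tie} they converge uniformly to a solution $H$ with two positive components and $H(-\infty)=E_s$. As $E_s\in\{E_1,E_2\}$, one component of $H$ vanishes at both ends and is not monotone. Every nonconstant local limit of translates of $P_\eta$ is a translate of $H$. So neither (a) nor (b) holds.
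\end{proof}

\end{document}
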